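\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}

\title{An exact inequality for functions on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samorodnitsky extended the edge-isoperimetric inequality to real functions supported on a set $A\subseteq\{0,1\}^n$. His inequality is tight only when $|A|$ is a power of two. We find the best constant for every cardinality with $\min(|A|,2^n-|A|)\le c2^n$, where $c>0$ is an absolute constant.

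Equivalently, in this range the initial segment of the binary order is, up to symmetry, the only set of its size with the largest mean first exit time. For all other cardinalities we prove that it is the only maximizer among the sets within distance $c2^n$ of it.
\end{abstract}

\section{Introduction}

Let $Q_n=\{0,1\}^n$ be the discrete cube, with $x\sim y$ if $x$ and $y$ differ in one coordinate. We write $N=2^n$ and $\log=\log_2$. The edge-isoperimetric inequality for $Q_n$ has two forms. The more convenient one bounds the edge boundary of a set by
\begin{equation}\label{smooth}
|\partial A|\ge |A|\log(N/|A|),
\end{equation}
and is tight for subcubes. For the exact one, identify $x\in Q_n$ with the integer $\sum_i x_i2^{n-i}$, and let $I_m=\{0,\dots,m-1\}$ be the \emph{initial segment} of size $m$. A \emph{copy} of $I_m$ is its image under an automorphism of the cube. Harper, Lindsey, Bernstein and Hart \cite{Harper,Lindsey,Bernstein,Hart} proved that
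\begin{equation}\label{harper}
|\partial A|\ge|\partial I_{|A|}|.
\end{equation}

For $g:Q_n\to\mathbb R$ put $\mathcal E(g,g)=\E_x\sum_{y\sim x}(g(x)-g(y))^2$. Samorodnitsky \cite{Sam} extended (\ref{smooth}) to functions: if $g$ is supported on $A$, then
\begin{equation}\label{sam}
\mathcal E(g,g)\ge\frac2N\cdot\frac{\log(N/|A|)}{|A|}\Big(\sum_{x\in A}|g(x)|\Big)^2.
\end{equation}
Chang, Sun and Yu \cite{CSY} proved a version for biased measures and increasing sets, whose extremal sets are again subcubes.

We look for the corresponding extension of (\ref{harper}). It cannot be obtained by rearranging $g$ along the binary order. With the $\ell_2$ norm in place of the $\ell_1$ norm, Hamming balls can do much better than subcubes \cite{FT,FS}, and the same happens for the probability that a walk stays in a set for two steps \cite{Sam}.

Let $T_n(m)$ be the number for which $2/(NT_n(m))$ is the minimum of $\mathcal E(g,g)/(\sum|g|)^2$ over nonzero functions supported on $I_m$. It is rational, and Corollary~\ref{formula} computes it from the binary digits of $m$.

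\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $A\subseteq Q_n$ have size $m$, where $0<\min(m,N-m)\le cN$, and let $g$ be supported on $A$. Then
\begin{equation}\label{exact}
\mathcal E(g,g)\ge\frac2N\cdot\frac1{T_n(m)}\Big(\sum_{x\in A}|g(x)|\Big)^2.
\end{equation}
Equality holds for some $g\ne0$ if and only if $A$ is a copy of $I_m$.
\end{theorem}

In this range, (\ref{exact}) is strictly stronger than (\ref{sam}) whenever $m$ is not a power of two. The ratio of the two constants is unbounded: for $m=N-1$ it is $(\ln2+o(1))n$.

The \emph{mean first exit time} of $A$ is the expected number of steps that a simple random walk, started uniformly in $A$, needs to leave $A$. As in \cite{Sam}, the inequality has an equivalent form in these terms.

\begin{theorem}\label{walk}
If $0<\min(m,N-m)\le cN$, then the sets of size $m$ with the largest mean first exit time are exactly the copies of $I_m$. The maximum is $nT_n(m)/m$.
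\end{theorem}

Since $|A\setminus I_m|\le\min(m,N-m)$, both theorems follow from the next one, which applies to every cardinality.

\begin{theorem}\label{local}
There is an absolute constant $c>0$ such that the following holds for all $0<m<N$. If $|A|=m$, $|A\setminus I_m|\le cN$, and $A$ is not a copy of $I_m$, then $A$ has strictly smaller mean first exit time than $I_m$.
\end{theorem}

We expect Theorem~\ref{walk} to hold for all $m$, but we do not prove this. For $cN<m<(1-c)N$, Theorem~\ref{local} does not exclude competitors that differ from every copy of $I_m$ on a constant fraction of the cube. The proof is by contradiction, and we do not compute $c$. On the other hand, embedding $Q_n$ in $Q_{n+k}$ shows that $I_m$ is optimal for \emph{every} $m$ if the walk is also killed with probability $k/(n+k)$ at each step, for any integer $k\ge\log(1/c)$.

One step of the proof improves (\ref{sam}) in another direction. The assumption on the support can be dropped, at the cost of an additive constant.

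\begin{theorem}\label{nosupport}
There is an absolute constant $C$ such that for every nonempty $A\subseteq Q_n$ and every $g:Q_n\to\mathbb R$,
\[
\mathcal E(g,g)\ge\frac2N\cdot\frac{\log(N/|A|)-C}{|A|}\Big(\sum_{x\in A}|g(x)-\E g|\Big)^2.
\]
\end{theorem}

Apart from (\ref{harper}), we use three published results: the logarithmic Sobolev inequality \cite{Gross}, Bourgain's junta theorem \cite{Bourgain}, and the stability theorem of Ellis, Keller and Lifshitz \cite{EKL}. Each is stated where it is needed.

Section~\ref{sec:walk} recalls the equivalence of Theorems~\ref{main} and~\ref{walk} and studies the walk in an initial segment. Section~\ref{sec:near} treats near-isoperimetric functions and proves Theorem~\ref{nosupport}. Theorem~\ref{local} is proved in Section~\ref{sec:proof}. One elementary inequality is postponed to Section~\ref{sec:node}.

\section{A random walk interpretation, and initial segments}\label{sec:walk}

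Inner products and norms are taken with respect to counting measure. Let $Lg(x)=\sum_{y\sim x}(g(x)-g(y))$ and $D(g)=\ip g{Lg}=\frac N2\mathcal E(g,g)$, so that $D(\one_A)=|\partial A|$. A set written as a subscript of a matrix denotes the principal submatrix, and functions on a set are extended by zero. We write $|x|$ for the number of ones in $x$, $x_{\le j}$ for its first $j$ coordinates, and $x^{\oplus j}$ for $x$ with coordinate $j$ flipped.

For $\emptyset\ne A\ne Q_n$ put
\[
T(A)=\ip{L_A^{-1}\one}\one=\max\Big\{\big(\textstyle\sum g\big)^2/D(g):\ g\ne0,\ \supp g\subseteq A\Big\}.
\]
As $D(|g|)\le D(g)$, we have $T_n(m)=T(I_m)$. If $E$ is the adjacency matrix of the cube, then $L_A^{-1}=\sum_{k\ge0}E_A^k/n^{k+1}$. Hence the mean first exit time of $A$ is $nT(A)/|A|$, as observed in \cite{Sam}, and Theorems~\ref{main} and~\ref{walk} are equivalent.

It is more convenient to work with $Hg=Lg+\E g$, which satisfies $H\succeq 1$. For any $A$ define
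\[
u_A=H_A^{-1}\one,\qquad w_A=1-Hu_A,\qquad S(A)=\sum u_A=\max_{\supp g\subseteq A}\Big(2\sum g-\ip g{Hg}\Big).
\]
For $\emptyset\ne A\ne Q_n$ we have $1/S(A)=1/T(A)+1/N$, so we may maximize $S$ in place of $T$. The function $u_A=(1-S(A)/N)L_A^{-1}\one$ is positive on $A$. The function $w_A$ vanishes on $A$, and
\begin{equation}\label{wformula}
w_A(y)=1-S(A)/N+\sum_{x\sim y}u_A(x)>0\qquad(y\notin A).
\end{equation}
Passing from $A$ to $A\times Q_j$ only adds dummy variables to $u_A$ and $w_A$.

\subsection*{A recursion}

For a sequence $\psi=(\psi_0,\psi_1,\dots)$, let $M_\psi$ be the operator which multiplies the Walsh character $\chi_R$ by $\psi_{|R|}$. If $\psi$ is positive and $B\subseteq Q_n$, there is a unique \emph{pair} $(u,w)$ with
\[
\supp u\subseteq B,\qquad\supp w\subseteq B^c,\qquad M_\psi u+\psi_0w=\psi_0 .
\]
For $\psi=(1,2,4,6,8,\dots)$ we have $M_\psi=H$, and the pair is $(u_B,w_B)$. Applying $M_{1/\psi}$ shows that the pair of $(1/\psi,B^c)$ is $(w,u)$. Put
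\[
q=\frac{\psi_0}{\psi_0+\psi_1},\quad d_r=\psi_{r+1}-\psi_r,\quad k_r=\frac{d_r}{\psi_r+\psi_{r+1}},\quad
\psi^{(0)}_r=\frac{\psi_r+\psi_{r+1}}2,\quad\psi^{(1)}_r=\frac{2\psi_r\psi_{r+1}}{\psi_r+\psi_{r+1}}.
\]
We split a function as $g=(g_0,g_1)$ according to the first coordinate.

\begin{lemma}\label{recursion}
Let $B'\subseteq Q_{n-1}$ and $t\in\{0,1\}$, and let $(u',w')$ be the pair of $(\psi^{(t)},B')$.
\begin{itemize}
\item If $t=0$, the pair of $(\psi,\{0\}\times B')$ is $u=(2qu',0)$, $w=(w',\,1+\frac q{\psi_0}M_du')$.
\item If $t=1$, the pair of $(\psi,(\{0\}\times Q_{n-1})\cup(\{1\}\times B'))$ is $u=(1-M_k(1-u'),\,u')$, $w=(0,2(1-q)w')$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $(M_\psi g)_0=M_{\psi^{(0)}}g_0-\frac12M_dg_1$, and symmetrically for $(M_\psi g)_1$. Substitute, using $\psi^{(0)}k=d/2$ and $\psi^{(0)}-dk/2=\psi^{(1)}$ in the second case.
\end{proof}

In the two cases $\E u=q\,\E u'$ and $\E u=q+(1-q)\E u'$, respectively. This gives the constant in Theorem~\ref{main}.

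\begin{corollary}\label{formula}
Let $m_1\dots m_n$ be the binary digits of $m$. Start with $\psi=(1,2,4,6,8,\dots)$. For $j=1,\dots,n$, record $q_j=\psi_0/(\psi_0+\psi_1)$ and then replace $\psi$ by $\psi^{(m_j)}$. Then
\[
T_n(m)=\frac{N\nu}{1-\nu},\qquad\text{where}\quad\nu=\sum_{j:\,m_j=1}q_j\prod_{i<j}q_i^{1-m_i}(1-q_i)^{m_i}.
\]
\end{corollary}

\subsection*{Adding or removing a point}

We will show that the best point to add to a segment is the next one, and the cheapest point to remove is the last one, with an asymptotically sharp margin.

Let $a\ne y$ be points of $Q_\ell$, and let $i$ be the first coordinate in which they differ. Put
\[
\gap(y,a)=\begin{cases}w_{I_a}(a)-w_{I_a}(y),&y>a,\\ u_{I_{a+1}}(y)-u_{I_{a+1}}(a),&y<a,\end{cases}
\qquad
y^*=\begin{cases}a_{<i}10\dots0,&y>a,\\ a_{<i}01\dots1,&y<a.\end{cases}
\]
An \emph{index} is a coordinate $j>i$ with $a_j\ne a_i$. It is \emph{near} for $y$ if $y_{\le j}\sim(a_{\le j})^{\oplus j}$, and \emph{far} otherwise. At most one index is near, and for $y^*$ the first index is near. Let $\deg(y)$ be the number of neighbors of $y$ in $I_a$, and define, for all $y\in Q_\ell$,
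\[
b(y)=|a|-\deg(y)\quad(y\ge a),\qquad b(y)=\deg(y)-|a|\quad(y<a).
\]
Counting neighbors shows that the number of far indices is $b(y)$ if $y>a$, and $b(y)+\one_{y\sim a}$ if $y<a$. Also $b(a)=0$. So $b\ge0$ outside $I_a$, and $b\ge-1$ on $I_a$.

\begin{lemma}\label{strict}
We have $\gap(y,a)\ge\gap(y^*,a)\ge0$. If $y$ has a far index, then $\gap(y,a)>0$.
\end{lemma}
\begin{proof}
We first show that $\gap(y^*,a)$ is zero if there is at most one index, and positive otherwise. It suffices to prove the following for $y>a$ and every positive, strictly monotone $\psi$: for the pair of $(\psi,I_a)$, the difference $w(a)-w(y^*)$ is zero if there is at most one index, and has the sign of $d_0$ otherwise. The case $y<a$ then follows by passing to $(1/\psi,I_{a+1}^c)$ and flipping all coordinates.

Both means preserve strict monotonicity and its direction, so by Lemma~\ref{recursion} we may assume $i=1$. For a sequence $\phi$, and the pair $(u,w)$ of $(\psi,I_a)$, put
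\[
F(\psi,\phi,a)=\psi_0(w(a)-1)-(M_\phi u)(0\dots0),\qquad s_r=\phi_r+\phi_{r+1}.
\]
Then $F=0$ for the empty word, and Lemma~\ref{recursion} gives
\begin{align*}
F(\psi,\phi,0a')&=2q\,F(\psi^{(0)},s/2,a'),\\
F(\psi,\phi,1a')&=F(\psi^{(1)},\phi',a')+q(d_0-s_0),\qquad\phi'_r=\frac{\phi_r\psi_{r+1}-\phi_{r+1}\psi_r}{\psi_r+\psi_{r+1}}.
\end{align*}
A digit $0$ replaces each of $s$ and $d$ by the averages of its consecutive terms. A digit $1$ replaces them by
\[
s'_r=\frac{\psi_{r+1}s_r}{\psi_r+\psi_{r+1}}-\frac{\psi_{r+1}s_{r+1}}{\psi_{r+1}+\psi_{r+2}},\qquad
d'_r=\frac{\psi_{r+1}d_r}{\psi_r+\psi_{r+1}}+\frac{\psi_{r+1}d_{r+1}}{\psi_{r+1}+\psi_{r+2}}.
\]
For $a=0a'$ we have $w(a)-w(y^*)=F(\psi^{(0)},d/2,a')/\psi_0^{(0)}$, and for these arguments the two sequences $s$ and $d$ coincide. They continue to coincide up to the first digit $1$, which therefore contributes zero. From then on $|s_r|<|d_r|$ for all $r$, so every further digit $1$ contributes a term with the sign of $d_0$. This proves the claim about $y^*$.

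Next let $B$ be an initial segment, with sections $B_0\supseteq B_1$ along a coordinate $t$. The difference $\phi$ between the two sections of $u_B$ satisfies $(L+2)\phi=0$ on $B_1$, is positive on $B_0\setminus B_1$, and vanishes elsewhere. By the maximum principle $\phi\ge0$. Since $B_0$ is connected, $\phi>0$ on $B_0$ unless $B_0=B_1$. So $u_B$ decreases in each coordinate. For $y>a$, only the neighbors $y^{\oplus s}$ with $s\le i$ contribute to (\ref{wformula}). Hence $\gap(y,a)\ge\gap(y^*,a)$ in both cases.

It remains to get strictness when there is a single index $j$ and it is far. If $y>a$, then $y^{\oplus i}\notin I_a$ while $(y^*)^{\oplus i}\in I_a$, so (\ref{wformula}) gives a strict inequality. If $y<a$, then $y_t=0$ for some $i<t\le j$. The segment $I_{a+1}$ depends on coordinate $t$, so $u_{I_{a+1}}(y)>u_{I_{a+1}}(y^*)$.
\end{proof}

\begin{lemma}\label{green}
Let $x,y\in\Omega\subseteq Q_j$, and let $\deg_\Omega(x)$ be the number of neighbors of $x$ in $\Omega$. Then
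\[
H_\Omega^{-1}(x,y)=\Big(\frac1j+\frac{\deg_\Omega(x)}{j^3}\Big)\one_{x=y}+\frac{\one_{x\sim y}}{j^2}+O(j^{-3}).
\]
The same holds for $(L+1)_\Omega^{-1}$, with the term $1/j$ replaced by $1/(j+1)$.
\end{lemma}
\begin{proof}
Put $P=E_\Omega/j$ and $\phi=\frac1j\sum_{r=0}^5P^r\one_y$. On $\Omega$ we have $H\phi-\one_y=-P^6\one_y+\E\phi$. This has norm $O(j^{-3})$, because a walk returns after $12$ steps with probability $O(j^{-6})$. Since $H\succeq1$, we get $\|\phi-H_\Omega^{-1}\one_y\|=O(j^{-3})$. For $2\le r\le5$ the entries of $P^r$ are $O(j^{-2})$, except for $P^2(x,x)=\deg_\Omega(x)/j^2$. The proof for $L+1$ is the same, with $j+1$ in place of $j$.
\end{proof}

If $\Omega=B\cup\{z\}\subseteq Q_j$ with $z\notin B$, then $u_\Omega-u_B=w_B(z)H_\Omega^{-1}\one_z$. Two distinct points have at most two common neighbors, so Lemma~\ref{green} gives
\begin{equation}\label{update}
\begin{aligned}
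u_\Omega(y)-u_B(y)&=u_\Omega(z)\big(\one_{y\sim z}/j+O(j^{-2})\big)&&(y\in B),\\
w_\Omega(y)-w_B(y)&=w_B(z)\big(\one_{y\sim z}/j+O(j^{-2})\big)&&(y\notin\Omega).
\end{aligned}
\end{equation}

\begin{proposition}\label{pointwise}
Let $a\in Q_\ell$, $W=w_{I_a}(a)$ and $\theta=|a|/\ell$. As $\ell\to\infty$, uniformly in $a$ and $y$,
\begin{align*}
\ell\,w_{I_a}(y)/W&\le\ell-(1-o(1))\,b(y)&&(y\ge a),\\
\ell^2u_{I_a}(y)/W&\ge\ell+\theta+b(y)-o(1)\,(b(y)+2)&&(y<a).
\end{align*}
\end{proposition}
\begin{proof}
We may assume $y\ne a$. For $a'=a_{\le j}\in Q_j$, let $V_j=w_{I_{a'}}(a')$ if $y>a$, and $V_j=u_{I_{a'+1}}(a')$ if $y<a$. Let $f$ be the number of far indices. We claim that
\begin{equation}\label{gapbound}
\gap(y,a)\ge(1-o(1))fV_\ell/\ell.
\end{equation}
If $y$ has a near index, replace $y$ by $y^*$. This preserves $f$ and does not increase the gap. Now only the first index can be near.

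In passing from dimension $j-1$ to dimension $j$, the segment is multiplied by $Q_1$. If $a_j\ne a_i$, the point $(a_{\le j})^{\oplus j}$ is then added (for $y>a$) or removed (for $y<a$). So $V_0=1$, and by (\ref{update}) $V_j$ changes only when $a_j\ne a_i$, by a factor $1\pm1/j+O(j^{-2})$. In particular $V_\ell/\ell\le(1+O(1/j))V_{j-1}/j$. Similarly, $\gap(y_{\le j},a_{\le j})$ vanishes at $j=i$ and changes only at indices. At a near index it cannot decrease, since it was zero before. At a far index it increases by $V_{j-1}(1/j+O(j^{-2}))$.

Fix $\eps>0$, and then a large $k$. Let $f_1$ far indices be at most $k$, and let $f_2=f-f_1$. There are finitely many configurations in $Q_k$, so Lemma~\ref{strict} gives $\lambda=\lambda(k)>0$ with
\[
\gap(y,a)\ge\lambda\one_{f_1>0}+(1-\eps)f_2V_\ell/\ell.
\]
If $f_1=0$ or $f_2\ge k/\eps$, then $f_2\ge(1-\eps)f$. Otherwise $V_j$ changes at most $k+k/\eps$ times, so $V_\ell=O_\eps(1)$, and $\lambda\ge f_1V_\ell/\ell$ for large $\ell$. This proves (\ref{gapbound}).

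For $y>a$ this is the first assertion. For $y<a$, Lemma~\ref{green} gives $\ell^2V_\ell/W=\ell+\theta+o(1)$, and (\ref{update}) gives $u_{I_a}(y)=\gap(y,a)+V_\ell\,(1-\one_{y\sim a}/\ell+O(\ell^{-2}))$. The second assertion follows, since $f=b(y)+\one_{y\sim a}$.
\end{proof}

\section{Near-isoperimetric functions and their entropy}\label{sec:near}

The logarithmic Sobolev inequality recovers (\ref{smooth}) only up to a factor $\ln2$. We now show that for nearly Boolean functions this factor can be saved, and that functions which come close to the resulting bound have a rigid structure.

Let $g\ge0$ be nonzero, let $M=\|g\|^2$, and draw $x$ from the measure $\pi=g^2/M$. Given $x_{<i}$, the two values of $x_i$ have probabilities $(1\pm e_i)/2$, with $e_i\ge0$. Let $h$ be the binary entropy function, and put
\[
\kappa(e)=1-h\Big(\frac{1-e}2\Big)=\sum_{r\ge1}\frac{e^{2r}}{2r(2r-1)\ln2},\qquad\kappa_i=\kappa(e_i),\qquad
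\Sigma(g)=\E_\pi\sum_{i=1}^n\kappa_i(1-\kappa_i).
\]
We set $\Sigma(0)=0$. Thus $\Sigma$ is small if most coordinates are either almost determined or almost unbiased. For sets, such a dichotomy appears in \cite{Ellis}. Let $\xi_i=-\log\pi(x_i\mid x_{<i})$. A direct calculation gives
\begin{equation}\label{xi}
\E[1-\xi_i\mid x_{<i}]=\kappa_i,\qquad\operatorname{Var}[\xi_i\mid x_{<i}]=O(\kappa_i).
\end{equation}

\begin{proposition}\label{entropy}
There is an absolute constant $c_1>0$ with the following property. Fix $C_0\ge1$, let $\ell$ be a large real number, and put $\Delta=2^{-\ell}N$. Suppose that $\|v\|^2\le C_0\ell\Delta$ and $D(v)\le C_0\ell\Delta$. Then for $g=(v-\ell^{-2})_+$ and every $Z\subseteq Q_n$,
\[
D(g)\ge\ell\Big(2\sum_Zg-|Z|\Big)+c_1\ell\,\|g-\one_Z\|^2+c_1\|g\|^2\,\Sigma(g)-O_{C_0}(\Delta).
\]
\end{proposition}

The proof reveals one coordinate at a time, and we first state the inequality for one step. Let $\rho(t)=\min(t^2,(t-1)^2)$, and for $t>0$ let
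\[
\eta(t)=\rho(t)/t^2\in[0,1],\qquad\alpha(t)=\one_{t\le1/2},\qquad\beta(t)=\one_{t>1/2}\,(4t-1)/t^2\in[0,4].
\]

\begin{lemma}\label{node}
There are absolute constants $\gamma\in(0,1)$ and $c_2,C_2>0$ such that the following holds. Let $g_0,g_1\ge0$ be functions on a finite set, with $\|g_0\|^2=qM$ and $\|g_1\|^2=pM$, where $M>0$ and $p+q=1$. Let $\eta^j,\alpha^j,\beta^j$ be the averages of $\eta(g_j),\alpha(g_j),\beta(g_j)$ with weights $g_j^2$. Let $\zeta>0$, and put $\bar\eta=q\eta^0+p\eta^1$, $\kappa=\kappa(|q-p|)$ and
\[
J=\ln(\bar\eta+\zeta)-q\ln(\eta^0+\zeta)-p\ln(\eta^1+\zeta)\ge0.
\]
Then, with terms of weight zero omitted,
\begin{equation}\label{nodeineq}
\frac{\|g_0-g_1\|^2}M\ge\big(1-\gamma(\bar\eta+\zeta)\big)\kappa+c_2\kappa(1-\kappa)-C_2\Big(J+pq(\alpha^0-\alpha^1)^2+pq(\beta^0-\beta^1)^2\Big).
\end{equation}
\end{lemma}

Inequality (\ref{nodeineq}) is proved in Section~\ref{sec:node}.

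\begin{proof}[Proof of Proposition~\ref{entropy}]
Implied constants may depend on $C_0$. We may assume $g\ne0$. We have $|\supp g|\le C_0\ell^5\Delta$. The logarithmic Sobolev inequality \cite{Gross} implies $D(g)\ge M\ln(N/|\supp g|)$; see \cite{FS}. As $D(g)\le D(v)$, it follows that $M=O(\Delta)$.

Write $g_z$ for the restriction of $g$ to the points with prefix $z$. Then $D(g)=\sum_z\|g_{z0}-g_{z1}\|^2$, the sum being over all words of length less than $n$. Apply (\ref{nodeineq}) to each term with $g_z\ne0$, taking $\zeta=1/\ell$. Let $\eta_i=\E_\pi[\eta(g(x))\mid x_{\le i}]$. After division by $M$, the $\alpha$ and $\beta$ terms add up to the variances of two bounded martingales. The $J$ terms telescope to at most $\ln(1+\ell\eta_0)$. Since $\kappa_i$ depends only on $x_{<i}$, we have $\E_\pi\eta_{i-1}\kappa_i=\E_\pi\eta_n\kappa_i$. With $K=\sum_i\kappa_i$ and $\omega=1-\gamma\eta_n$, we obtain
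\begin{equation}\label{summed}
D(g)/M\ge\E_\pi[(\omega-\gamma/\ell)K]+c_2\Sigma(g)-O\big(1+\ln(1+\ell\eta_0)\big).
\end{equation}
Let $\gamma'=(1+\gamma)/2$. We claim that
\begin{equation}\label{target}
D(g)/M\ge\ell(1-\gamma'\eta_0)+c_2\Sigma(g)-O(\Delta/M).
\end{equation}
If $\E_\pi K\ge4\ell/(1-\gamma)$, the first term in (\ref{summed}) is at least $2\ell$, and (\ref{target}) follows. So assume $\E_\pi K=O(\ell)$.

Put $\Lambda=\log(N\pi(x))=\sum_i(1-\xi_i)$. By (\ref{xi}), $\Lambda-K$ has mean zero and variance $O(\ell)$. Hence
\[
|\E_\pi\,\omega(\Lambda-K)|=\gamma\,|\E_\pi\,\eta_n(\Lambda-K)|=O(\sqrt{\ell\eta_0}).
\]
Also $\Lambda\ge\ell+\log g^2-O(1)$, so
\[
\E_\pi\,\omega\Lambda\ge\ell(1-\gamma\eta_0)-O(1)-\frac1M\sum_{0<g<1}g^2\log\frac1{g^2}.
\]
In the last sum, the points with $g\ge1/2$ contribute at most $2M$. Those with $\ell^{-5}\le g<1/2$ contribute at most $10M\eta_0\log\ell$. The others contribute $O(\Delta)$, by the bound on the support. Since $\ln(1+t)\le\sqrt t$, the total error is $O(\Delta/M+\sqrt{\ell\eta_0}+\eta_0\log\ell)$. This is at most $(\gamma'-\gamma)\ell\eta_0+O(\Delta/M)$, which proves (\ref{target}).

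Finally, $M\eta_0=\sum\rho(g)\le\|g-\one_Z\|^2$ and $M-\|g-\one_Z\|^2=2\sum_Zg-|Z|$. Take $c_1=\min(c_2,1-\gamma')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nosupport}]
Let $\Delta=|A|$, $\ell=\log(N/|A|)$ and $v=|g-\E g|$. We may assume that $\ell$ is large, that $\sum_Av=\Delta$, and that $D(g)\le\ell\Delta$. Then $D(v)\le\ell\Delta$, and $\|v\|^2\le\ell\Delta$ by the Poincar\'e inequality. Proposition~\ref{entropy} with $Z=A$ gives $D(g)\ge D((v-\ell^{-2})_+)\ge(\ell-O(1))\Delta$.
\end{proof}

Since $\ip g{Hg}=D(g)+N(\E g)^2$, Theorem~\ref{nosupport} and the Cauchy--Schwarz inequality give, for large $\ell$ and every $g$,
\begin{equation}\label{trace}
\Big(\sum_B|g|\Big)^2\le\frac{|B|}{\ell-O(1)}\,\ip g{Hg}\qquad\text{whenever }|B|\le5\cdot2^{-\ell}N.
\end{equation}

\section{Proof of Theorem~\ref{local}}\label{sec:proof}

We expand $S(A)$ around an initial segment, at the scale on which $A$ differs from $I_m$. The leading term will depend only on $|A|$, and the next term will be the edge boundary of a set close to $A$. We need the following two results.

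\begin{theorem}[Ellis, Keller and Lifshitz \cite{EKL}]\label{ekl}
For every $F\subseteq Q_n$ there is a copy $I'$ of $I_{|F|}$ with $|F\triangle I'|\le C(|\partial F|-|\partial I_{|F|}|)$, where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[Bourgain \cite{Bourgain}; see also \cite{KKO}]\label{junta}
For every $\zeta>0$ there is $c_\zeta>0$ with the following property. If $t\ge1$ and $f:Q_k\to\{0,1\}$ satisfies $\sum_{|R|>t}\hat f(R)^2\le c_\zeta t^{-2/3}$, then $f$ agrees, outside a $\zeta$-fraction of $Q_k$, with a function of $O_{\zeta,t}(1)$ coordinates.
\end{theorem}

\subsection*{Shifting}

We use the standard shifts \cite{Bollobas}. Let $x\mapsto\bar x$ be the flip of one coordinate or the transposition of two. The corresponding shift of $g$ puts the larger of $g(x),g(\bar x)$ at the smaller of $x,\bar x$. Sets are shifted through their indicators. A set fixed by all shifts is called \emph{shifted}. Initial segments are shifted, and every set becomes shifted after finitely many shifts. Applying the same shift to two sets does not increase their symmetric difference.

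\begin{lemma}\label{shift}
(a) If $B^*$ is a shift of $B$, then $|\partial B^*|\le|\partial B|$. If $\emptyset\ne B\ne Q_n$, then also $T(B^*)\ge T(B)$, and $T(B^*)=T(B)$ implies $|\partial B^*|=|\partial B|$.

(b) If $A$ is shifted and $I'$ is a copy of $I_k$, then $|A\triangle I_k|\le|A\triangle I'|$.
\end{lemma}
\begin{proof}
(a) Grouping each edge with its mirror image, we see that a shift decreases $D(g)$ by
\[
2\sum\big[(g(x)-g(\bar x))(g(y)-g(\bar y))\big]_-,
\]
where $[\,\cdot\,]_-$ is the negative part and the sum is over edges $xy$ with $x<\bar x$ and $y<\bar y$. Take $g=\one_B$ and $g=u_B$ to get the two inequalities. If the sum vanishes for $u_B$, it vanishes for $\one_B$, because $u_B$ is positive exactly on $B$.

(b) Shift $I'$ until it is shifted. This does not increase its distance from $A$, and by (a) and Theorem~\ref{ekl} the result is still a copy of $I_k$. In a shifted set of size $k$, the numbers $k_i$ of points with $x_i=1$ satisfy $k_1\le\dots\le k_n\le k/2$. So these numbers are the same for a shifted copy and for $I_k$. The two sets then have the same sum of elements, and hence coincide.
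\end{proof}

Suppose that Theorem~\ref{local} is false. Then there is a sequence of triples $(n,m,A)$ such that $|A|=m$, $A$ is not a copy of $I_m$, $T(A)\ge T(I_m)$, and $|A\setminus I_m|=o(N)$. If shifting turned $A$ into $I_m$, then $T$ would be constant along the way. By Lemma~\ref{shift}(a) and Theorem~\ref{ekl}, $A$ would be a copy of $I_m$. So we may assume that $A$ is shifted and $A\ne I_m$. From now on $o(\cdot)$ refers to this sequence, statements are meant for all its sufficiently late terms, and the constants in $O(\cdot)$ are absolute unless marked otherwise.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item Let $\ell$ be the integer for which $\Delta=2^{n-\ell}$ satisfies $\Delta\le|A\setminus I_m|<2\Delta$. Then $\ell\to\infty$.
\item A \emph{cell} is a set $\{z\}\times Q_{n-\ell}$, which we identify with $z\in Q_\ell$.
\item Write $m=a\Delta+r$ with $a\in Q_\ell$ and $0\le r<\Delta$, and let $I=I_a\times Q_{n-\ell}$. Take $W,\theta,b,\deg$ as in Section~\ref{sec:walk}, and regard $b$ and $\deg$ as functions on $Q_n$ which are constant on cells.
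\item Let $X=A\setminus I$, $Y=I\setminus A$, $\Omega=A\cup I$ and $\sigma=\one_X-\one_Y$. Then $|X|-|Y|=r$, $|X|\le3\Delta$ and $|Y|\le2\Delta$.
\item For $0\le t\le\Delta$, let $\partial(t)$ be the size of the edge boundary of $I_t$ in $Q_{n-\ell}$.
\end{itemize}
An interval of length $t$ in $Q_{n-\ell}$ is a union of subcubes, at most two of each size $2^i\le t$. Its boundary is therefore at most $2\sum_{2^i\le t}2^i\log(\Delta/2^i)=O(\sqrt{t\Delta})$. Hence
\begin{equation}\label{holder}
|\partial(t)-\partial(t')|=O\big(\sqrt{|t-t'|\Delta}\big),\qquad\partial(0)=\partial(\Delta)=0.
\end{equation}

\subsection*{First estimates}

For $f=u_I+\frac W\ell v$ we have
\[
2\sum f-\ip f{Hf}=S(I)+\frac{W^2}{\ell^2}\cG(v),\qquad\text{where}\quad\cG(v)=2\ell\ip{w_I/W}v-\ip v{Hv}.
\]
On $Q_\ell$, the function $\phi=\one_a+\frac1\ell\sum_{i:\,a_i=1}\one_{a^{\oplus i}}$ has $D(\phi)=\ell-\theta$ and $\|\phi\|^2=1+o(1)$. For $v=\phi\otimes\one_{I_r}$ the function $f$ is supported on $I_m$, and $\cG(v)=(\ell+\theta)r-\partial(r)+o(\Delta)$.

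From now on let $v=\frac\ell W(u_A-u_I)$ and $\cG=\cG(v)$. Since $S(A)\ge S(I_m)$,
\begin{equation}\label{lower}
\cG\ge(\ell+\theta)r-\partial(r)-o(\Delta).
\end{equation}
The function $v$ is supported on $\Omega$, is positive on $X$, and equals $-\ell u_I/W$ on $Y$. So Proposition~\ref{pointwise} gives
\begin{equation}\label{upper}
\cG\le2\sum_X\big(\ell-(1-o(1))b\big)v-\ip v{Hv},\qquad\quad-\ell v\ge\ell+\theta+b-o(1)(b+2)\ \text{ on }Y.
\end{equation}
Also $\cG\ge0$, because $S(I_m)\ge S(I)$. Thus $\ip v{Hv}\le2\ell\sum_Xv$, and (\ref{trace}) yields $\ip v{Hv}=O(\ell\Delta)$. This bounds both $\|v\|^2$ and $D(v)$.

Let $g_X=(v-\ell^{-2})_+$, $g_Y=(-v-\ell^{-2})_+$ and $g=g_X-g_Y$. Then $|g-v|\le\ell^{-2}$, and $D(g_X)+D(g_Y)\le D(g)\le D(v)$. Apply Proposition~\ref{entropy} to $(v,X)$ and to $(-v,Y)$, and substitute in (\ref{upper}). We get
\[
\cG\le\ell r-\sum_Xbv-\sum_Y|b|-c_1\sum_{Z\in\{X,Y\}}\Big(\ell\|g_Z-\one_Z\|^2+\|g_Z\|^2\Sigma(g_Z)\Big)+O(\Delta).
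\]
By (\ref{lower}), every subtracted term is $O(\Delta)$. In particular $v\ge1/2$ on all but $O(\Delta/\ell)$ points of $X$. As $b\le\ell$, we conclude that for $Z\in\{X,Y\}$,
\begin{equation}\label{apriori}
\|g_Z-\one_Z\|^2=O(\Delta/\ell),\qquad\|g_Z\|^2\,\Sigma(g_Z)=O(\Delta),\qquad\sum_Z|b|=O(\Delta).
\end{equation}

\subsection*{Concentration on few cells}

A set whose boundary exceeds (\ref{smooth}) by $O(|A|)$ is close to a union of boundedly many subcubes \cite{KL,KelL}. We have no such bound on the boundaries of $X$ and $Y$, but (\ref{apriori}) can serve in its place. Fix a small $\eps>0$.

\begin{lemma}\label{tight}
For $Z\in\{X,Y\}$, all but $\eps\Delta$ points of $Z$ lie in $O_\eps(1)$ cells.
\end{lemma}
\begin{proof}
We may assume $|Z|\ge\eps\Delta$. Let $\pi,e_i,\kappa_i,\xi_i$ be associated with $g_Z$ as in Section~\ref{sec:near}. Let $\pi^*$ be the uniform measure on $Z$, with biases $e_i^*$. By (\ref{apriori}), $\Sigma=\Sigma(g_Z)=O_\eps(1)$ and $\|\pi-\pi^*\|_1=o(1)$, so the two measures give each event the same probability up to $o(1)$.

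The $\pi^*$-probability that some prefix $z$ of $x$ has $|\pi(z)-\pi^*(z)|>t\pi^*(z)$ is at most $\|\pi-\pi^*\|_1/t$, as one sees by summing over the minimal such prefixes. Hence, with probability $1-o(1)$,
\begin{equation}\label{close}
\max_i|e_i-e_i^*|=o(1),\qquad\sum_{i=1}^n\xi_i=\log|Z|+o(1)=n-\ell+O_\eps(1).
\end{equation}

Call step $i$ \emph{bound} if $i\le\ell$ and $x_{<i}=a_{<i}$, and \emph{free} otherwise. All steps after a free step are free. At a free step, the subcube with prefix $x_{<i}$ lies entirely inside or entirely outside $I$. On that subcube $Z$ coincides with $A$ if $Z=X$, and with $A^c$ if $Z=Y$. Since $A$ is shifted,
\[
e_i^*=\pm\E_{\pi^*}[1-2x_i\mid x_{<i}]\ \ge\ \pm\E_{\pi^*}[1-2x_{i+1}\mid x_{<i}]=\E_{\pi^*}[e^*_{i+1}\mid x_{<i}],
\]
with the plus sign for $X$ and the minus sign for $Y$. So along the free steps $e_i^*$ is a nonnegative supermartingale.

Let $\delta=\eps/30$. Let $\tau$ be the first free step with $e_i\le\delta$, or $n+1$ if there is none. By the maximal inequality and (\ref{close}), with probability at least $1-8\delta-o(1)$ we have $e_i^*\le1/4$ and $e_i\le1/2$ for all $i\ge\tau$.

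If $i<\tau$ and $e_i>\delta$, then $1-\kappa_i\le2\delta^{-2}\kappa_i(1-\kappa_i)$. Every other step before $\tau$ is bound, and has conditional probability at least $1/4$ of giving $x_i\ne a_i$. The expected number of such steps is at most $4$. Hence, by (\ref{xi}),
\[
\E_\pi\sum_{i<\tau}\xi_i\le2\delta^{-2}\Sigma+4.
\]
Let $V$ be the sum of $1-\xi_i$ over the steps $i\ge\tau$ with $e_i\le1/2$. At these steps $\kappa_i\le2\kappa_i(1-\kappa_i)$, so (\ref{xi}) gives $\E_\pi|V|=O(\Sigma+\sqrt\Sigma)$.

By Markov's inequality, with probability at least $1-10\delta$ all the events above hold, and both $\sum_{i<\tau}\xi_i$ and $|V|$ are $O_\eps(1)$. Then $\sum_{i\ge\tau}\xi_i=n-\tau+1-V$, and (\ref{close}) gives $|\tau-\ell|=O_\eps(1)$. Since $\xi_i\le2$ for $i\ge\tau$, it follows that $\sum_{i\le\ell}\xi_i=O_\eps(1)$. That is, the cell of $x$ has $\pi$-measure at least $2^{-O_\eps(1)}$. There are $O_\eps(1)$ such cells, and they miss at most $10\delta|Z|\le\eps\Delta$ points of $Z$.
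\end{proof}

We enlarge the family of cells given by the lemma, as in two-neighbor bootstrap percolation \cite{BB}. Regard its members as subcubes of $Q_\ell$ of dimension zero. As long as two of the subcubes are at distance at most $2$, replace them by the smallest subcube containing both. Each step lowers the number of subcubes, and raises the sum of their dimensions by at most $2$. We end with a family $\cK$ of at most $K=O_\eps(1)$ cells such that \emph{every cell outside $\cK$ has at most one neighbor in $\cK$}.

After passing to a subsequence, we may split $\cK=\cK'\cup\cK''$ so that $b$ is bounded on $\cK'$ and tends to infinity on $\cK''$. By (\ref{apriori}), the cells of $\cK''$ contain $o(\Delta)$ points of $X\cup Y$. Let $\sigma'$ be the restriction of $\sigma$ to the cells of $\cK'$. Let $\sigma''=\sigma-\sigma'$ and $B=\supp\sigma''$. Then $|B|\le3\eps\Delta$.

\subsection*{The second term}

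Let $\Gamma=(L+1)_\Omega^{-1}$. Since $g$ is supported on $\Omega$, and $\|g\|^2=\|\sigma\|^2+o(\Delta)$ by (\ref{apriori}),
\[
2\ell\ip\sigma v-\ip v{Hv}\le2\ell\ip\sigma g-D(g)+o(\Delta)\le\ell^2\ip\sigma{\Gamma\sigma}+\|\sigma\|^2+o(\Delta).
\]
We insert this in (\ref{upper}), writing $\sum_Xv=\ip\sigma v+\sum_Yv$. We use that $b$ is bounded on $\cK'$, that $\sum_X|v-1|=o(\Delta)$, and that $b\ge0$ on $X$ and $b\ge-1$ on $Y$. The result is
\begin{equation}\label{second}
\cG\le\ell^2\ip\sigma{\Gamma\sigma}+\|\sigma\|^2-2(\ell+\theta)|Y|-2\sum b|\sigma'|+O(\eps\Delta).
\end{equation}

Next we remove $\sigma''$. By (\ref{trace}) and $H\preceq L+1$, we have $\ell^2\ip{\sigma''}{\Gamma\sigma''}\le(\ell+O(1))|B|$. The entries of $\Gamma$ are nonnegative and at most those of $(L+1)^{-1}$. Summing a row of the latter matrix over a cell gives an entry of $(L+1)^{-1}$ on $Q_\ell$. So Lemma~\ref{green} gives
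\[
\ell^2|\ip{\sigma''}{\Gamma\sigma'}|\le\sum_{x\in B}\big(\#\{z\in\cK':z\sim x_{\le\ell}\}+o(1)\big)\le|B|+o(\Delta).
\]
Put $\cQ=(\ell+\theta-1)\|\sigma'\|^2-\ell^2\ip{\sigma'}{\Gamma\sigma'}$. The first three terms of (\ref{second}) add up to at most $(\ell+\theta)r-\cQ+O(\eps\Delta)$. Comparing with (\ref{lower}), we get
\begin{equation}\label{key}
\cQ+2\sum b|\sigma'|\le\partial(r)+O(\eps\Delta).
\end{equation}
In particular $\cQ\le O(\Delta)$.

We now relate the left side of (\ref{key}) to an edge boundary. For $F\subseteq Q_n$ define
\[
\Xi(F)=|\partial F|-|\partial I|-(\ell-2|a|)(|F|-|I|).
\]
The function $L\one_I$ equals $\ell-\deg$ on $I$ and $-\deg$ outside $I$. Expanding $D(\one_I+s)$ with $s=\one_F-\one_I$, we find
\begin{equation}\label{Xi}
\Xi(F)=D(s)-\ell\|s\|^2+2\sum b|s|.
\end{equation}
Here $D(s)-\ell\|s\|^2$ is at least $-2$ times the number of edges which join points of $\supp s$ in different cells.

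\begin{lemma}\label{rounding}
There is a set $F$ with $|F\triangle A|\le4\eps\Delta$ and $\Xi(F)\le\partial(r)+O(\eps\Delta)$.
\end{lemma}
\begin{proof}
For $z\in\cK'$ let $f_z=|\sigma'(z,\cdot)|$, a Boolean function on $Q_{n-\ell}$. On $Q_\ell$, the entries of $(L+\lambda)^{-1}-\frac1{\ell+\lambda}\mathrm{Id}$ are nonnegative and decrease with $\lambda$. By Lemma~\ref{green} they are $O(\ell^{-2})$ for all $\lambda\ge1$. Use $\ip{\sigma'}{\Gamma\sigma'}\le\ip{\sigma'}{(L+1)^{-1}\sigma'}$, and expand in the characters of $Q_{n-\ell}$. This gives
\[
\frac\cQ\Delta\ge\sum_{z\in\cK'}\sum_R\hat f_z(R)^2\Big(\ell-\frac{\ell^2}{\ell+2|R|}\Big)-O_\eps(1).
\]
Hence $\sum_{|R|>t}\hat f_z(R)^2=O_\eps(1/t)$ for $t\le\ell/2$. Apply Theorem~\ref{junta} with $\zeta=\eps^2/(2K^3)$ and a large $t=t(\eps)$. We get a set of $j=O_\eps(1)$ coordinates of $Q_{n-\ell}$ such that every $f_z$ is $\zeta$-close to a function of them.

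Keep these $j$ coordinates and the first $\ell$, and let $y$ be a uniformly random assignment to the others. Let $\sigma'_y$ and $\Omega_y$ be the corresponding sections in $Q_{\ell+j}$. Let $s_y$ be $\sigma'_y$, viewed as a function on $Q_n$. Then $\one_I+s_y$ is the indicator of a set $F_y$, and $\E_y\|s_y-\sigma'\|^2\le2\zeta K\Delta$.

Deleting the edges in the assigned directions decreases $L$ as a quadratic form. Therefore
\[
\ip{\sigma'}{\Gamma\sigma'}\le\sum_y\ip{\sigma'_y}{(L+1)_{\Omega_y}^{-1}\sigma'_y}.
\]
Each $\sigma'_y$ is supported on at most $2^jK$ points, so by Lemma~\ref{green},
\[
\ell^2\ip{\sigma'_y}{(L+1)_{\Omega_y}^{-1}\sigma'_y}=\sum_x\sigma'_y(x)^2\Big(2\ell-1+\frac{\deg_{\Omega_y}(x)}\ell+o(1)\Big)-D(\sigma'_y).
\]
Here $\deg_{\Omega_y}(x)$ is at most $\deg(x)+j$ plus the number of neighbors of $(x,y)$ in $X$ which lie in other cells. These last numbers add up to at most $K|X|$ over $\supp\sigma'$. Also $\deg/\ell=\theta+o(1)$ on $\cK'$. Summing over $y$, we get $\cQ\ge\E_y[D(s_y)-\ell\|s_y\|^2]-o(\Delta)$. Since $\E_y\sum b|s_y|=\sum b|\sigma'|$, relations (\ref{key}) and (\ref{Xi}) give
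\[
\E_y\,\Xi(F_y)\le\partial(r)+O(\eps\Delta).
\]
By (\ref{Xi}), $\Xi(F_y)-\partial(r)\ge-O(K^2\Delta)$ for every $y$. The event $\|s_y-\sigma'\|^2>\eps\Delta$ has probability at most $\eps/K^2$. So some $y$ outside this event has $\Xi(F_y)\le\partial(r)+O(\eps\Delta)$. For this $y$ we have $|F_y\triangle A|\le\eps\Delta+|B|\le4\eps\Delta$.
\end{proof}

\subsection*{Conclusion}

Take $F$ from Lemma~\ref{rounding}. Write $m'=|F|=a\Delta+r'$, so that $|r'-r|\le4\eps\Delta$. We claim that
\[
\Xi(I_{m'})\ge\partial(r)-O(\sqrt\eps\,\Delta).
\]
If $0\le r'\le\Delta$, then $\Xi(I_{m'})=\partial(r')$ by (\ref{Xi}), and the claim follows from (\ref{holder}). Otherwise $r$ is within $4\eps\Delta$ of $0$ or of $\Delta$, so $\partial(r)=O(\sqrt\eps\,\Delta)$, and it suffices to check $\Xi(I_{m'})\ge-8\eps\Delta$. If $r'<0$, then $I\setminus I_{m'}$ consists of at most $4\eps\Delta$ points of one cell, on which $b\ge-1$. If $r'>\Delta$, then $b\ge0$ on $I_{m'}\setminus I$, and at most $4\eps\Delta$ edges of this set join different cells. In both cases (\ref{Xi}) gives the required bound.

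It follows that
\[
|\partial F|-|\partial I_{m'}|=\Xi(F)-\Xi(I_{m'})=O(\sqrt\eps\,\Delta).
\]
By Theorem~\ref{ekl}, $F$ is within $O(\sqrt\eps\,\Delta)$ of a copy of $I_{m'}$, and hence so is $A$. Lemma~\ref{shift}(b) now gives
\[
\Delta\le|A\setminus I_m|\le|A\triangle I_{m'}|+|m-m'|=O(\sqrt\eps\,\Delta).
\]
The implied constant is absolute, so this is false for small $\eps$. This proves Theorem~\ref{local}, and with it Theorems~\ref{main} and~\ref{walk}.\qed

\section{Proof of inequality (\ref{nodeineq})}\label{sec:node}

By symmetry assume $p\le q$. The case $p=0$ is immediate. Write $P=\|g_0-g_1\|^2/M$, $e=q-p$, $\tilde\eta=\bar\eta+\zeta$ and $p_0=2^{-32}$. By its power series, $\kappa(e)/e^2$ increases strictly to $1$ as $e\to1$. So there is an absolute $\lambda\in(0,1)$ such that $\kappa\le(1-\lambda)e^2$ for $p\ge p_0$. We prove (\ref{nodeineq}) with $\gamma=1-\lambda/8$ and $c_2=\lambda/8$.

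\medskip\noindent\textbf{The case $0<p\le p_0$.} We estimate $\ip{g_0}{g_1}$. Where $g_1\le1/2$ we have $g_1^2=\rho(g_1)$, so these points contribute at most $M\sqrt{p\eta^1}$. Elsewhere we use $g_0\le1+\sqrt{\rho(g_0)}$ and $g_1\le2g_1^2$, and get at most $M(2p+\sqrt{p\bar\eta})$. Put $s_j=(\eta^j+\zeta)/\tilde\eta$. Then
\[
P\ge1-4p-2\sqrt{p\tilde\eta}-2\sqrt{ps_1\tilde\eta}\ge1-8p-4ps_1-\tilde\eta/2.
\]
Since $qs_0+ps_1=1$,
\[
J=q(s_0-1-\ln s_0)+p(s_1-1-\ln s_1)\ge p(s_1/2-1).
\]
So $P\ge1-16p-\tilde\eta/2-8J$. In this range $1-\kappa=h(p)\ge32p$ and $\gamma\kappa\ge1/2$. Therefore
\[
P\ge(1-\gamma\tilde\eta)\kappa+\tfrac12(1-\kappa)-8J,
\]
which implies (\ref{nodeineq}).

\medskip\noindent\textbf{The case $p_0\le p\le1/2$.} Let $\Theta(t)=t^2-\rho(t)=(2t-1)_+$. Let $\Psi(t)=t^2$ for $t\le1/2$, and $\Psi(t)=pq(4t-1)$ for $t>1/2$.

\begin{lemma}
For all $s,t\ge0$,
\[
(s-t)^2\ge e^2\big(\Theta(s)+\Theta(t)\big)+e\Big(\frac{\Psi(s)}q-\frac{\Psi(t)}p\Big).
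\]
\end{lemma}
\begin{proof}
The right side equals $e(\Phi_q(s)-\Phi_p(t))$, where $\Phi_\mu(x)=x^2/\mu$ for $x\le1/2$ and $\Phi_\mu(x)=2x-\mu$ for $x>1/2$. If $t\le1/2$, use $\Phi_q(s)\le s^2/q$ and
\[
(s-t)^2-e\Big(\frac{s^2}q-\frac{t^2}p\Big)=\frac{(ps-qt)^2}{pq}.
\]
If $s,t>1/2$, the right side is $2e(s-t)-e^2\le(s-t)^2$. If $s\le1/2<t$, then $\Phi_q(s)\le1/2\le\Phi_p(t)$.
\end{proof}

Summing the lemma with $s=g_0(x)$ and $t=g_1(x)$ gives
\[
P\ge e^2(1-\bar\eta)+e\Upsilon,\qquad\text{where}\quad\Upsilon=\alpha^0-\alpha^1+pq(\beta^0-\beta^1).
\]
The triangle inequality gives $P\ge(\sqrt q-\sqrt p)^2\ge e^2/2$. Average these two bounds with weights $1-\lambda$ and $\lambda$, and use $e|\Upsilon|\le\lambda e^2/4+\Upsilon^2/\lambda$. We get
\[
P\ge(1-\bar\eta)\kappa+\frac\lambda4\kappa-\frac{\Upsilon^2}\lambda\ge(1-\gamma\bar\eta)\kappa+\frac\lambda8\kappa-\frac{\Upsilon^2}\lambda.
\]
Since $pq\ge p_0/2$, we have $\Upsilon^2\le\frac4{p_0}\,pq\big((\alpha^0-\alpha^1)^2+(\beta^0-\beta^1)^2\big)$. So (\ref{nodeineq}) holds in both cases with $C_2=4/(\lambda p_0)$.\qed

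\end{document}
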